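\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dr}{\partial}
\newcommand{\pt}{\tilde p}

\begin{document}

\title{On the rigidity of polyhedra inscribed in a convex surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth convex body of positive curvature is an ellipsoid if and only if all decomposable polyhedra inscribed in it, possibly overlapping themselves, are infinitesimally rigid. The proof rests on a formula which splits the Hessian of the Hilbert--Einstein function of a weakly convex polyhedron into forms of rank at most two, one for each simplex. The formula also shows that such a polyhedron is infinitesimally rigid as soon as each of its simplices has the same orientation as its polar.
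\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convexity and rigidity.}

A polyhedron with triangular faces is \emph{infinitesimally rigid} if every motion of its vertices which preserves the edge lengths at first order comes from a Killing field. Convex polyhedra are determined by their faces (Cauchy \cite{cauchy}) and are infinitesimally rigid (Dehn \cite{dehn}). Without convexity both statements fail, and there are even flexible polyhedra (Connelly \cite{connelly}).

\subsection{Vertices in convex position.}

A polyhedron is \emph{weakly convex} if each of its vertices is an extreme point of its convex hull, and \emph{decomposable} if it has a triangulation with no other vertices.

\begin{question}[Schlenker \cite{rcnp,star}]\label{q:main}
Do weak convexity and decomposability imply infinitesimal rigidity?
\end{question}

The question goes back to \cite{rcnp}, where Schlenker used the volume of hyperbolic simplices to give a positive answer when the vertices lie on an ellipsoid. He noted that the polyhedron may cover parts of space several times, and asked whether the ellipsoid can be replaced by an arbitrary strictly convex surface. The answer is also positive for suspensions containing their axis and for some dented convex polyhedra (Connelly and Schlenker \cite{CS}), for polyhedra star-shaped with respect to a vertex (Schlenker \cite{star}), and more generally when the triangulation extends to a triangulation of a convex polyhedron using only the vertices of the latter (Izmestiev and Schlenker \cite{IS}).

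\subsection{Main result.}

We determine the smooth, positively curved surfaces to which the theorem of \cite{rcnp} extends, when multiple covering is allowed.

\begin{defi}\label{df:poly}
An \emph{immersed polyhedron} $P$ is a compact connected triangulated $3$-manifold, with all its vertices on its boundary, together with a map to $\R^3$ which is affine and injective on each simplex and locally injective on the interior of $P$. It is infinitesimally rigid if its triangulated boundary is. It is \emph{inscribed} in a convex body $K$ if its vertices are sent to $\dr K$.
\end{defi}

Immersed polyhedra are thus decomposable by definition, and the embedded ones are the usual decomposable polyhedra. We call \emph{ovaloid} a convex body whose boundary is smooth and has positive Gauss curvature.

\begin{thm}\label{tm:main}
An ovaloid $K$ is an ellipsoid if and only if every immersed polyhedron inscribed in $K$ is infinitesimally rigid. More precisely, if $K$ is not an ellipsoid, there is an immersed polyhedron inscribed in $K$, homeomorphic to a ball and with pairwise distinct vertices, which is not infinitesimally rigid.
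\end{thm}

So, for immersed polyhedra, the theorem of \cite{rcnp} fails on every other ovaloid, however close to a sphere. Our examples do overlap themselves, and some of their dihedral angles exceed $2\pi$. We have not been able to decide whether the characterization remains true with embedded polyhedra only; see Remark \ref{rk:overlap}.

\subsection{A rigidity criterion.}

The second result applies to embedded and immersed polyhedra alike, and locates the cause of any failure of rigidity. Let $l_e$ be the length of an interior edge $e$ of $P$. If these lengths are changed while the boundary edges keep theirs, the total angle $\Theta_e$ around $e$ varies. As in \cite{CS,star,IS}, set
$$\Lambda_P:=\left(\frac{\dr\Theta_e}{\dr l_{e'}}\right)_{e,e'}~.$$
This matrix is symmetric, being minus the Hessian of the discrete Hilbert--Einstein function (see \cite{IS}). Connelly and Schlenker asked whether it is positive definite when $P$ is weakly convex.

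Suppose that at each vertex $a_i$ we are given an affine function $\xi_i$ which vanishes at $a_i$ and is positive at all vertices joined to $a_i$ by an edge of the triangulation. We call the $\xi_i$ \emph{support functions}. They exist when $P$ is weakly convex. Set $A_{ij}:=\xi_i(a_j)$.

\begin{defi}
A simplex $T$ is \emph{coherent} if the $4\times4$ matrix $(A_{ij})_{i,j\in T}$ has negative determinant.
\end{defi}

If $\xi_i(x)=1-\langle a_i^*,x\rangle$, this says that $T$ has the same orientation as the polar simplex, whose vertices are the $a_i^*$.

\begin{thm}\label{tm:lambda}
Let $P$ be an immersed polyhedron with support functions, and let $k$ be the number of its simplices which are not coherent. Then $\Lambda_P$ has at most $k$ non-positive eigenvalues, counted with multiplicity, and the isometric first-order deformations of $\dr P$ form, modulo Killing fields, a space of dimension at most $k$. In particular, if all simplices are coherent, then $\Lambda_P$ is positive definite and $P$ is infinitesimally rigid.
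\end{thm}

The hypothesis is local: it involves neither the topology of $P$ nor its complement. A simplex inscribed in an ellipsoid is coherent for the tangent planes, because $(A_{ij})$ is then, up to positive factors, the Gram matrix of a form of signature $(1,3)$. We therefore recover the theorem of \cite{rcnp} on inscribed polyhedra.

\subsection{Outline of the argument.}

To each simplex $T$ we attach a quadratic form $q_T$ in the variations of its edge lengths, called its energy. The energies add up to $\Lambda_P$, and $q_T$ is positive of rank two exactly when $T$ is coherent. This gives Theorem \ref{tm:lambda} (sections 2 and 3). An ovaloid which is not an ellipsoid contains an inscribed simplex whose energy takes a negative value (section 4). We bury the edges of this simplex under many thin simplices, at an arbitrarily small cost in energy (sections 5 and 6). The point is that the energy is quadratic, so that it pays to divide a variation into many small parts and absorb them separately. A continuity argument then produces a zero eigenvalue (section 7).

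Proving rigidity by adding up positive forms over simplices is the method of Rivin \cite{rivin} and of \cite{rcnp}. For the sphere, our expression for $q_T$ reduces to the cotangent formula associated with the volume of an ideal simplex, and our normal strains are the infinitesimal discrete conformal changes, see \cite{BPS,IL}. The projective description of first-order motions used below is classical, see \cite{proj}. Simplices with a plane at each vertex are studied, for another purpose, in \cite{BC}.

\section{The energy of a simplex}

We lift a point $a\in\R^3$ to $p=(1,a)\in\R^4$, so that affine functions become linear forms, and write $[\cdot,\cdot,\cdot,\cdot]$ for the determinant. A velocity $\dot a_i$ at $a_i$ is recorded as the affine function $u_i(x)=\langle\dot a_i,a_i-x\rangle$, which is an arbitrary linear form vanishing at $p_i$. The \emph{strain} of a family of velocities $u$ is
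$$h_{ij}=u_i(p_j)+u_j(p_i)=l_{ij}\,\dot l_{ij}~.$$
More generally we call strain any function on the edges. A Killing field $X$ is identified with the skew form $\omega(p,p')=\langle X(a),a-a'\rangle$ on $\R^4$; its velocities are $u_i=\omega(p_i,\cdot)$. The form
$$R_{ij}:=-[p_i,p_j,\cdot,\cdot]$$
is the right-handed rotation, of angular speed $l_{ij}$, about the line directed from $a_i$ to $a_j$.

In this section $T$ consists of four points $a_1,\dots,a_4$, no three on a line, with support functions. They are numbered so that $D:=[p_1,p_2,p_3,p_4]\geq0$. The flat case $D=0$ is allowed, for use in section 4.

\begin{defi}
A strain is \emph{normal}, with \emph{potential} $w$, if $h_{ij}=w_iA_{ij}+w_jA_{ji}$. This is the strain of the velocities $u_i=w_i\xi_i$.
\end{defi}

On a triangle $F=(ijk)$ every strain is normal, with a unique potential $w^F$, since the corresponding linear system has determinant $A_{ij}A_{jk}A_{ki}+A_{ji}A_{kj}A_{ik}>0$. Given velocities $u$, there is therefore a unique Killing field $\omega_F$ such that
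$$\omega_F(p_i,\cdot)=u_i-w_i^F\xi_i\qquad\text{for all }i\in F~.$$

Let $(i,j,k,l)$ be an even permutation of $(1,2,3,4)$, and let $F=(ijk)$, $F'=(ijl)$. The form $\omega_{F'}-\omega_F$ sends $p_i$ to $\lambda\xi_i$ and $p_j$ to $\mu\xi_j$, where $\lambda A_{ij}=-\mu A_{ji}$ by skew-symmetry. The form $\xi_i\wedge\xi_j$ sends $p_i$ to $-A_{ji}\xi_i$ and $p_j$ to $A_{ij}\xi_j$, and a skew form which kills $p_i$ and $p_j$ is a multiple of $R_{ij}$. So there are unique numbers $\theta_{ij}=\theta_{ji}$ and $s_{ij}=s_{ji}$ such that
\begin{equation}\label{eq:jump}
\omega_{F'}-\omega_F=\theta_{ij}R_{ij}+s_{ij}\,\xi_i\wedge\xi_j~,\qquad s_{ij}A_{ji}=w_i^{F'}-w_i^F~.
\end{equation}
Adding these identities around a vertex $i$, we obtain
\begin{equation}\label{eq:vertex}
\sum_{j\neq i}\left(\theta_{ij}R_{ij}+s_{ij}\,\xi_i\wedge\xi_j\right)=0~.
\end{equation}

\begin{defi}
The \emph{energy} of $T$ is $q_T:=\sum_{i<j}\theta_{ij}h_{ij}$.
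\end{defi}

\begin{lemma}\label{lm:normal}
The energy does not change when one adds to $u$ a Killing field or velocities $w_i\xi_i$.
\end{lemma}

\begin{proof}
Neither operation changes the $\theta_{ij}$, and the first does not change $h$. It remains to see that $\sum_j\theta_{ij}A_{ij}=0$ for each $i$. Complete $p_i$ to a basis $(p_i,e,e')$ of $\ker\xi_i$ and evaluate \eqref{eq:vertex} on $(e,e')$. The terms $\xi_i\wedge\xi_j$ vanish, while $[p_i,\cdot,e,e']$ is a non-zero multiple of $\xi_i$.
\end{proof}

If $D>0$, every strain comes from velocities, unique up to a Killing field. Then $q_T$ is a quadratic form on the two-dimensional space $W_T$ of strains modulo normal strains. To compute it, set, for $\{i,j,k\}=\{1,2,3\}$,
$$B_{ij}:=\frac{A_{ij}}{A_{i4}A_{4j}}~,\qquad
c_{ij}:=\frac{B_{ij}B_{jk}+B_{ji}B_{ik}-B_{ij}B_{ji}}{B_{ij}+B_{ji}}~,\qquad
y_i:=\frac{h_{i4}-w_i^{(123)}A_{i4}}{A_{4i}}~,$$
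$$\Phi(h):=c_{12}(y_1-y_2)^2+c_{13}(y_1-y_3)^2+c_{23}(y_2-y_3)^2~.$$
The $y_i$, modulo a common constant, are coordinates on $W_T$, and the form $\Phi$ depends only on the matrix $A=(A_{ij})$.

\begin{lemma}\label{lm:formula}
For any velocities $u$ with strain $h$, we have $D\,q_T=A_{41}A_{42}A_{43}\,\Phi(h)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:normal} we may suppose that $u_1=u_2=u_3=0$. Multiplying $p_i$ and $u_i$ by a common positive number, or multiplying $\xi_i$ by a positive number, changes neither the $\omega_F$ nor the products $\theta_{ij}h_{ij}$. For $i\leq3$, divide $p_i$ by $A_{4i}$ and $\xi_i$ by $A_{i4}$. Then $A_{i4}=A_{4i}=1$, $A_{ij}=B_{ij}$, $h_{i4}=y_i$, and the determinant becomes $\hat D$, the quotient of $D$ by the former value of $A_{41}A_{42}A_{43}$.

Let $\sigma_{ij}:=(y_i-y_j)/(B_{ij}+B_{ji})$. On the face $(ij4)$ the potential satisfies $w_i=\sigma_{ij}B_{ji}$ and $w_j=-\sigma_{ij}B_{ij}$. Apply \eqref{eq:jump} to the permutation $(1,4,2,3)$. It gives $s_{14}=\sigma_{13}B_{31}-\sigma_{12}B_{21}$ and, after evaluation on $(p_2,p_3)$,
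$$-\sigma_{13}B_{13}B_{32}-\sigma_{12}B_{12}B_{23}=-\theta_{14}\hat D+s_{14}(B_{12}-B_{13})~.$$
Hence $\hat D\,\theta_{14}=c_{12}(y_1-y_2)+c_{13}(y_1-y_3)$. Permute $1,2,3$ cyclically, multiply by $y_1,y_2,y_3$ and add.
\end{proof}

\begin{lemma}\label{lm:signature}
On $W_T$, the form $\Phi$ is positive definite if $\det A<0$, and has signature $(1,1)$ if $\det A>0$. If $\det A=0$, it is positive semi-definite of rank one, and $c_{12}+c_{13}>0$.
\end{lemma}

\begin{proof}
Let $S_k:=B_{ij}+B_{ji}$ and $C_k:=S_kc_{ij}$. Then $C_k$ is the sum of the cofactors of the $k$-th row of the $3\times3$ matrix $B$, whose diagonal is zero. It follows that
\begin{equation}\label{eq:cof}
\sum_kC_kB_{kj}=\det B=B_{12}B_{23}B_{31}+B_{21}B_{32}B_{13}>0\qquad(j=1,2,3)~.
\end{equation}
It also follows that $C_1+C_2+C_3$ is minus the determinant of the rescaled matrix $A$, so that it has the sign of $-\det A$. By \eqref{eq:cof}, at least two of the $c_{ij}$ are positive, so $\Phi$ takes a positive value. Multiplying \eqref{eq:cof} by $C_j$ and summing over $j$ gives
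$$S_1S_2S_3\,(c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23})=(C_1+C_2+C_3)\det B~.$$
The bracket on the left is the discriminant of $\Phi$, and the signature follows. Finally suppose that the discriminant vanishes. If $c_{12}$ and $c_{13}$ are non-negative their sum is positive. Otherwise $c_{23}>0$ and $(c_{12}+c_{13})c_{23}=-c_{12}c_{13}>0$.
\end{proof}

\section{Coherent polyhedra are rigid}

Let $P$ be an immersed polyhedron with support functions. A strain on $P$ is \emph{interior} if it vanishes on all boundary edges. It then corresponds to the variation $\dot l_e=h_e/l_e$ of the interior edge lengths.

\begin{prop}\label{pr:sum}
If $h$ is interior, then $\langle\Lambda_P\dot l,\dot l\rangle=\sum_Tq_T(h)$.
\end{prop}

\begin{proof}
In each simplex $T$ choose velocities $u^T$ with strain $h$. Fix an interior edge $e=(ij)$. For a face $F\supset e$ of $T$, let $\kappa_F^T$ be the Killing field such that $u^T-\kappa_F^T$ fixes $a_i$, moves $a_j$ along $e$, and moves the third vertex of $F$ in the plane of $F$. If $\alpha_T$ is the dihedral angle of $T$ at $e$, then, with $F,F'$ as in \eqref{eq:jump},
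\begin{equation}\label{eq:kappa}
\kappa^T_{F'}-\kappa^T_F=(\dot\alpha_T/l_e)\,R_{ij}~.
\end{equation}
The difference $\omega_F-\kappa_F^T$ does not change when a Killing field is added to $u^T$. So it depends only on the strain of $F$, and is the same for the two simplices containing $F$. Subtract \eqref{eq:kappa} from \eqref{eq:jump} and sum over the simplices around $e$. The left-hand sides cancel, and the coefficient of $R_{ij}$ gives $\sum_{T\supset e}\theta_e^T=\dot\Theta_e/l_e$. Multiply by $h_e$ and sum over $e$.
\end{proof}

The next lemma is well known for embedded polyhedra, see \cite{star,IS}.

\begin{lemma}\label{lm:kernel}
The isometric first-order deformations of $\dr P$, modulo Killing fields, inject into $\ker\Lambda_P$. If $P$ is a ball, the two spaces are isomorphic.
\end{lemma}

\begin{proof}
Such a deformation moves all the vertices of $P$, has an interior strain, and keeps the $\Theta_e$ equal to $2\pi$. If its strain is zero, it is a Killing field on each simplex, and the same one on adjacent simplices.

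Conversely let $\dot l\in\ker\Lambda_P$, and choose the $u^T$ as above. On the common face of two simplices, $u^T-u^{T'}$ is given by a Killing field. By \eqref{eq:kappa} these fields add up to zero around each interior edge, so they form a $1$-cocycle on the dual complex. If $P$ is a ball this cocycle is a coboundary, and the $u^T$ can be corrected so that they agree on all faces. They then define velocities on $P$ with the given strain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lambda}]
The natural map from interior strains to $\bigoplus_TW_T$ is injective. Indeed, if $h$ is normal on each simplex, then $w_i^F$ does not depend on the face $F\ni i$, because the link of $i$ is connected. Taking for $F$ a boundary face shows that $w_i^F=0$, so $h=0$.

By Lemmas \ref{lm:formula} and \ref{lm:signature}, the form $\bigoplus_Tq_T$ is positive definite on a subspace of codimension $k$. By Proposition \ref{pr:sum}, $\Lambda_P$ is positive definite on a subspace of codimension at most $k$. The remaining statements follow from Lemma \ref{lm:kernel}.
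\end{proof}

\section{Incoherent simplices}

From now on $K$ is an ovaloid, all vertices are on $\dr K$, and the support function at $a$ is $\xi_a(x)=\langle\nu_a,a-x\rangle$, where $\nu_a$ is the outer unit normal. The function $A(a,b):=\xi_a(b)$ is smooth on $\dr K\times\dr K$, and comparable to $|a-b|^2$.

The first lemma is a variant of the classical characterization of ellipsoids by their planar shadow boundaries \cite{blaschke}.

\begin{lemma}\label{lm:blaschke}
If $K$ is not an ellipsoid, there are four coplanar points of $\dr K$ whose support functions are linearly independent.
\end{lemma}

\begin{proof}
Suppose that there are none. By a projective transformation, send a point $a\in\dr K$ to the vertical point at infinity and its tangent plane to the plane at infinity. The rest of $\dr K$ becomes the graph of a strictly convex function $f:\R^2\to\R$. The gradient of $f$ is a bijection of $\R^2$, because each line at infinity not containing $a$ lies in exactly one other tangent plane.

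If $z_1,z_2,z_3\in\R^2$ are collinear, the points above them are coplanar with $a$. The four support functions are therefore dependent, which means that the $\nabla f(z_i)$ are collinear. By the fundamental theorem of affine geometry $\nabla f$ is affine. So $f$ is quadratic and $K$ is an ellipsoid.
\end{proof}

We take the indices of a simplex modulo $4$, and denote by $G_i$ the face $(i-1,i,i+1)$.

\begin{lemma}\label{lm:negative}
If $K$ is not an ellipsoid, there are an inscribed simplex $T_0=(a_1,\dots,a_4)$, a strain $h$ on $T_0$ and positive multiples $\pt_i$ of the $p_i$ such that $q_{T_0}(h)<0$ and, for each $i$:
\begin{enumerate}
\item $|\xi_i(\pt_{i+1})-\xi_i(\pt_{i-1})|<\xi_i(\pt_{i+2})$;
\item $w_i^{G_i}=0$, while $\alpha_i:=w_i^{G_{i+1}}$ and $\beta_i:=w_i^{G_{i-1}}$ are non-zero and of opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the points of Lemma \ref{lm:blaschke}, in cyclic order on their plane section, and let $\Pi\subset\R^4$ be the span of the $p_i$. Choose the $\pt_i$ so that $\pt_1+\pt_3=\pt_2+\pt_4$. Then $\xi_i(\pt_{i+2})=\xi_i(\pt_{i+1})+\xi_i(\pt_{i-1})$, which gives (1).

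Let $u_1=u_2=u_3=0$, and let $u_4$ be a velocity which is not proportional to $\xi_4$ on $\Pi$. The strain $h^0$ of $u$ is not normal, and $\Phi(h^0)=0$ by Lemma \ref{lm:formula}, since $D=0$. We claim that, for this strain, $w_i^{G_i}$ lies strictly between $w_i^{G_{i-1}}$ and $w_i^{G_{i+1}}$.

The $R_{ij}$ vanish on $\Pi$, so \eqref{eq:vertex} shows that $\sum_js_{ij}\xi_j$ is a multiple of $\xi_i$ on $\Pi$. Let $(p_i,\tau)$ be a basis of $\Pi\cap\ker\xi_i$ and let $\mu_j:=\xi_j(\tau)/A_{ji}$. Evaluating on $p_i$ and $\tau$, we get
$$\sum_{j\neq i}s_{ij}A_{ji}=0~,\qquad\sum_{j\neq i}s_{ij}A_{ji}\,\mu_j=0~.$$
The tangent lines to the section at $a_i$ and $a_j$ meet at the projective point $\tau-\mu_jp_i$. By strict convexity, the sequence $\mu_{i+1},\mu_{i+2},\mu_{i+3}$ is strictly monotone. So either the three $s_{ij}$ vanish, or none of them does and $s_{i,i+1}$, $s_{i,i-1}$ have the same sign. If the first case occurred at one vertex it would occur at all of them, and $h^0$ would be normal by \eqref{eq:jump}. In the second case \eqref{eq:jump} gives the claim, since $(i,i+1)$ and $(i,i-1)$ are the two edges of $G_i$ at $i$.

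Now $\det A=\det(\xi_1,\dots,\xi_4)\,[p_1,\dots,p_4]$, and the first factor is not zero. Moving $a_4$ slightly on $\dr K$, to the appropriate side of the plane, makes $\det A$ positive. By Lemma \ref{lm:signature} the form $\Phi$, which was semi-definite with kernel spanned by $h^0$, acquires a negative vector $h$ close to $h^0$. Condition (1) and the claim are open, so they still hold. Subtracting from $h$ the normal strain with potential $(w_i^{G_i})$ gives (2).
\end{proof}

\section{Thin simplices}

We now bound the energy of two kinds of nearly degenerate simplices. Two points are \emph{far} if their distance is larger than a fixed positive constant, and $f\asymp g$ means that $f=O(g)$ and $g=O(f)$. The constants in the conclusions depend only on $K$ and on the constants in the hypotheses. As before, $D$ is six times the volume.

\begin{lemma}\label{lm:thin}
Let $\rho=|a_1-a_4|$ and $r=|a_2-a_3|$. Suppose that $a_1,a_4$ are far from $a_2,a_3$, and that $D\asymp\rho r$. Let $h$ vanish outside the edges $(14)$ and $(23)$, with $h_{14}=O(c\rho^2)$ and $h_{23}=O(cr^2)$. Then $q_T(h)=O(c^2\rho r)$.

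The same bound holds if $h$ is obtained from a normal strain with potential $O(c)$ by replacing $h_{14}$, or both $h_{14}$ and $h_{23}$, by $0$.
\end{lemma}

\begin{proof}
The second statement follows from the first by subtracting the normal strain. On pairs of far points, $\log A$ agrees with a smooth function on $\R^3\times\R^3$. Hence
\begin{equation}\label{eq:mixed}
\frac{A_{12}A_{43}}{A_{13}A_{42}}=1+O(\rho r)~,\qquad\frac{A_{21}A_{34}}{A_{31}A_{24}}=1+O(\rho r)~.
\end{equation}
Let $t_{ij}:=B_{ij}/(B_{ij}+B_{ji})\in(0,1)$, so that $c_{ij}=t_{ij}B_{jk}+(1-t_{ij})(B_{ik}-B_{ij})$. We have $B_{23},B_{32}\asymp r^2$, and the other $B_{ij}$ are $\asymp\rho^{-2}$. By \eqref{eq:mixed}, $B_{13}-B_{12}=O(r/\rho)$ and $t_{13}-t_{12}=O(\rho r)$. So $c_{13}=O(r/\rho)$, $c_{23}=O(\rho^{-2})$, and
$$c_{12}+c_{13}=t_{12}B_{23}+t_{13}B_{32}+(t_{13}-t_{12})(B_{13}-B_{12})=O(r^2)~.$$

The potential $w=w^{(123)}$ satisfies $w_j=-w_1A_{1j}/A_{j1}$ for $j=2,3$, and then $w_2A_{23}+w_3A_{32}=h_{23}$ gives $w=O(c)$. So the $y_i$ are $O(c)$. Moreover $y_j=w_1A_{1j}A_{j4}/(A_{j1}A_{4j})$ for $j=2,3$, and \eqref{eq:mixed} gives $y_2-y_3=O(c\rho r)$. Therefore
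$$\Phi(h)=(c_{12}+c_{13})(y_1-y_2)^2+2c_{13}(y_1-y_2)(y_2-y_3)+(c_{13}+c_{23})(y_2-y_3)^2=O(c^2r^2)~.$$
Since $A_{41}A_{42}A_{43}/D\asymp\rho/r$, Lemma \ref{lm:formula} gives the result.
\end{proof}

\begin{lemma}\label{lm:roof}
Suppose that the triangle $(123)$ has diameter $\rho$, that its vertices are far from $a_4$, that $h$ vanishes on its edges, and that $h=O(c)$.
\begin{enumerate}
\item We have $q_T(h)=O(c^2\rho^2/D)$.
\item Let $z_1,z_2,z_3$ be the images of $a_1,a_2,a_3$ in a fixed chart of $\dr K$. Suppose in addition that $\rho$ is small, that $D\asymp\rho^{5/2}$ and that, for some $\lambda$ in a fixed compact subset of $(0,1)$,
$$z_3=(1-\lambda)z_1+\lambda z_2+O(\rho^{3/2})~,\qquad y_3=(1-\lambda)y_1+\lambda y_2+O(c\rho)~.$$
Then $q_T(h)=O(c^2\rho^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $B_{ij}$, and hence the $c_{ij}$, are $O(\rho^2)$, which gives (1). In case (2) the three sides are $\asymp\rho$. By Taylor's formula $B_{ij}=g_{ij}+O(\rho^3)$, where $g_{ij}=g(z_i-z_j)$ and $g$ is a quadratic form comparable to the Euclidean one. So $c_{ij}=(g_{ik}+g_{jk}-g_{ij})/2+O(\rho^3)$, and
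$$\Phi(h)=g\big((y_2-y_1)(z_3-z_1)-(y_3-y_1)(z_2-z_1)\big)+O(c^2\rho^3)~.$$
The argument of $g$ is $O(c\rho^{3/2})$. Thus $\Phi(h)=O(c^2\rho^3)$, and (2) follows.
\end{proof}

\section{Ribbons}

Fix two distinct points $\bar a,\bar b\in\dr K$, and let $\pi_0$ be the projection along the line $\bar a\bar b$ onto their bisecting plane $E$. It is a chart of $\dr K$ near $\bar a$ and near $\bar b$. In this section $\delta$ is a small parameter, and the vertices considered are at distance $O(\delta)$ from $\bar a$ or $\bar b$. Letters $a$ and $b$ denote vertices of these two kinds. An edge $ab$ is a \emph{rung}, and the other edges are \emph{short}. \emph{All strains vanish on short edges.}

\begin{defi}
A \emph{strip} in the boundary of an immersed polyhedron $P$ is a sequence of rungs, any two consecutive ones being sides of a boundary triangle. The third side of this triangle, directed from the first rung to the second, is a \emph{step}.
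\end{defi}

We identify a step with its projection $v$, a vector of $E$. A strip meets $E$ in a polygonal line whose sides have the directions of the steps, up to $O(\delta)$. We orient $E$ so that $P$ is locally on the right of this line. We choose real determinations of the arguments of the steps so that the dihedral angle of $P$ at the rung between consecutive steps $v,v'$ is
\begin{equation}\label{eq:angle}
\pi+\arg v'-\arg v+O(\delta)~.
\end{equation}
Two operations enlarge $P$ along a strip.

\emph{Splitting.} Let $aa'b$ be a triangle of the strip. Choose a new vertex $a''$ which projects to the left of the step $aa'$, and glue the simplex $aa'a''b$ along $aa'b$. The step is replaced by $aa''$ and $a''a'$. The projection of $aa'a''$ will always have a small circumradius. The plane of $aa'a''$ is then close to the tangent plane at $\bar a$, because the gradient of a smooth function and that of its linear interpolation on a triangle differ by $O(\text{circumradius})$. So the determinant of the new simplex has the sign and the order of magnitude of the projected area of $aa'a''$. In particular the simplex lies on the outer side of $aa'b$. Steps $bb'$ are split in the same way.

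\emph{Exchange.} Let $v=aa'$ and $v'=bb'$ be consecutive steps, with rungs $ab,a'b,a'b'$. Suppose that $\arg v'-\arg v$ lies in a fixed compact subset of $(0,\pi)$; we then call the rung $a'b$ \emph{reflex}. Glue the simplex $aa'bb'$ along the two triangles. By \eqref{eq:angle}, $a'b$ becomes an interior edge of total angle $2\pi$. It is replaced in the strip by $ab'$, and the two steps are exchanged and keep their arguments. The new simplex has $D\asymp|v||v'|$.

In each exchange below, the rung created is not already an edge. So both operations turn an immersed polyhedron homeomorphic to a ball into another one.

The rungs of our strips form a tree, so any strain is normal on them. Let $w=O(c)$ be a potential. We record the cost of extending the strain by the same formula to the new rungs.

\begin{itemize}
\item[(E)] In an exchange, the new simplex has energy $O(c^2|v||v'|)$, by Lemma \ref{lm:thin}.
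\item[(S)] Let $v=aa'$ be a step of length $\rho$, and let $v^\perp$ be $v$ turned to the left by a right angle. The \emph{narrow splitting} of ratio $\lambda$ is given by $\pi_0(a'')=\pi_0(a)+\lambda v+\rho^{1/2}v^\perp$, where $\lambda$ stays in a compact subset of $(0,1)$. The circumradius, and the changes in the argument, are $O(\rho^{1/2})$. If
$$w(a'')=(1-\lambda)w(a)+\lambda w(a')+O(c\rho)~,$$
the new simplex has energy $O(c^2\rho^{1/2})$. This is Lemma \ref{lm:roof} (2), since $y_i=w_4+w_iA_{i4}/A_{4i}$ and the three ratios $A_{i4}/A_{4i}$ agree up to $O(\rho)$.
\end{itemize}

\begin{defi}
A \emph{ribbon} is a strip with three rungs $ab,a'b,a'b'$, the middle one being reflex, together with a strain which vanishes on $ab$ and $a'b'$. Its \emph{weight} is the strain of $a'b$. It has \emph{size} $\rho$ if both steps have length $\asymp\rho$.
\end{defi}

\begin{prop}\label{pr:ribbon}
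Consider a ribbon of size $\delta$ and weight $O(1)$. If $\delta$ is small, there is a finite sequence of splittings and exchanges on this ribbon which makes its middle rung interior, and an extension of the strain which vanishes on all new boundary edges, such that the new simplices have total energy $O(\delta^{1/2})$.
\end{prop}

\begin{proof}
\emph{Bisection.} Consider a ribbon of size $\rho$ and weight $c$, with the potential such that $w(a)=w(b)=0$. Make narrow splittings of ratio $1/2$ of both steps, with new vertices $a''$ and $b''$. Set $w(a'')=w(a')/2$, and choose $w(b'')$ so that the normal strain of $a''b''$ is zero. Since the strain of $a'b'$ is also zero, $w(b'')=w(b')/2+O(c\rho)$. Now exchange $a''a'$ and $bb''$. The strip becomes
$$ab,\quad a''b,\quad a''b'',\quad a'b'',\quad a'b'~,$$
which is a union of two ribbons. By (E) and (S) the cost is $O(c^2\rho^{1/2})$. The weight and the lengths of the steps are multiplied by $\frac12(1+O(\rho))$, and the arguments change by $O(\rho^{1/2})$.

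Bisect the given ribbon, then both halves, and so on, $J$ times. The errors just listed are summable. Therefore, uniformly in $j$, the $2^j$ ribbons of the $j$-th generation have size $2^{-j}\delta$ and weight $O(2^{-j})$. Their steps have arguments within $O(\delta^{1/2})$ of the initial ones, so their middle rungs remain reflex. The total cost is
$$\sum_{j<J}2^j\,O\big(4^{-j}(2^{-j}\delta)^{1/2}\big)=O(\delta^{1/2})~.$$

\emph{Absorption.} Let $L=\delta^2$, and take $J$ so large that $\rho:=2^{-J}\delta$ is much smaller than $L$. Consider a ribbon of the last generation, with steps $v=aa'$, $v'=bb'$ and weight $c$. Let $n,n'$ be unit vectors whose arguments divide the interval $(\arg v',\arg v+\pi)$ into three equal parts, with $\arg n<\arg n'$. Define $a^*$ and $b^*$ by
$$\pi_0(a^*)=\pi_0(a)+Ln~,\qquad\pi_0(b^*)=\pi_0(b)+Ln'~.$$
We perform four operations.
\begin{enumerate}
\item Split $aa'$ at $a^*$. The step $a^*a'$ has argument close to $\arg n-\pi$, so $a'b$ is still reflex.
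\item Exchange $a^*a'$ and $bb'$. The strip becomes $ab,a^*b,a^*b',a'b'$.
\item Split $bb'$ at $b^*$. The rung $a^*b$ now lies between steps of directions $n$ and $n'$, so it is reflex.
\item Exchange $aa^*$ and $bb^*$.
\end{enumerate}
The rungs $a'b$ and $a^*b$ are now interior. Give $a^*b$ the strain $c\,A(b,a^*)/A(b,a')$, and all other new edges the strain $0$.

The first and third simplices have $D\asymp\rho L$, so their energy is $O(c^2L/\rho)$ by Lemma \ref{lm:roof} (1). On the rungs of the second, the strain is normal with a potential supported at $b$, so its energy is $O(c^2\rho L)$ by (E). The fourth has $D\asymp L^2$ and short edges of length $\asymp L$. By Lemma \ref{lm:formula} its energy is at most $C_Lc^2$ in absolute value, where $C_L$ does not depend on $J$.

Since $c=O(2^{-J})$, the cost of treating all $2^J$ ribbons in this way is
$$O\big(2^{-J}(L/\rho+C_L)\big)=O(\delta+2^{-J}C_L)~.$$
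This is $O(\delta)$ for $J$ large enough.
\end{proof}

\begin{remark}\label{rk:overlap}
The last step attaches $2^J$ pieces of width $L$ along a strip of width $\delta$, with $2^JL$ much larger than $\delta$. This is why the polyhedra that we obtain are not embedded.
\end{remark}

We will also meet strips with two peaks.

\begin{lemma}\label{lm:peaks}
Consider a strip with rungs $a_0b_0$, $a_1b_0$, $a_1b_1$, $a_2b_1$, $a_2b_2$ and steps of length $\asymp\delta$. Suppose that the steps near $\bar a$ have argument $\varphi+O(\delta)$, and those near $\bar b$ have argument $\varphi'+O(\delta)$, where $0<\varphi'-\varphi<\pi$. Suppose that the strains of the rungs are
$$0,\quad f+O(\delta),\quad g,\quad f'+O(\delta),\quad0~,$$
for constants with $0\leq g<\min(f,f')$. Then splittings and exchanges of total energy $O(\delta^{1/2})$ turn the strip into a union of at most three ribbons of size $\delta$ and weight $O(1)$.
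\end{lemma}

\begin{proof}
If $g=0$ the strip already consists of two ribbons. Let $g>0$, and take the potential with $w(a_0)=w(b_0)=0$. Up to $O(\delta)$, the function $A(\bar a,\bar b)\,w$ takes the values $0,f,f+f'-g$ at $a_0,a_1,a_2$, and $-A(\bar b,\bar a)\,w$ takes the values $0,f-g,f+f'-g$ at $b_0,b_1,b_2$.

Since $0<f-g<f$, there is a narrow splitting of $a_0a_1$ at a vertex $a''$ such that, with $w(a'')$ interpolated linearly, the normal strain of $a''b_1$ is zero. Since $f-g<f<f+f'-g$, there is likewise a narrow splitting of $b_1b_2$ at a vertex $b''$ such that the normal strain of $a_1b''$ is zero. Exchange $a''a_1$ with $b_0b_1$, and $a_1a_2$ with $b_1b''$. The strip becomes
$$a_0b_0,\quad a''b_0,\quad a''b_1,\quad a_1b_1,\quad a_1b'',\quad a_2b'',\quad a_2b_2~,$$
which is a union of three ribbons. The cost is given by (E) and (S).
\end{proof}

\section{Infinitesimally flexible polyhedra}

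We now suppose that $K$ is not an ellipsoid. We say that an immersed polyhedron inscribed in $K$ is \emph{grown from a simplex} if it is obtained from one by finitely many operations of two types:
\begin{itemize}
\item gluing a simplex with a new vertex along one boundary triangle;
\item gluing a simplex along the two boundary triangles at an edge whose dihedral angle is in $(\pi,2\pi)$.
\end{itemize}
Such a polyhedron is a ball. Splittings and exchanges are operations of these types.

\begin{prop}\label{pr:negative}
There is a polyhedron $P$ grown from a simplex such that $\Lambda_P$ has a negative eigenvalue.
\end{prop}

\begin{proof}
Take $T_0$ and $h$ from Lemma \ref{lm:negative}. Computing $h_{i,i+1}$ in the faces $G_{i+1}$ and $G_i$ gives $\alpha_iA_{i,i+1}=\beta_{i+1}A_{i+1,i}$. So the signs of the $\alpha_i$ alternate.

\emph{Covering the faces.} For $m_i$ close to $1$, to be chosen below, define
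$$t_i:=\pt_{i+1}-m_i\pt_{i-1}+z_i\pt_{i+2}~,$$
where $z_i$ is determined by $\xi_i(t_i)=0$. By Lemma \ref{lm:negative} (1), we have $|z_i|<\min(1,m_i)$. The line $\epsilon\mapsto p_i+\epsilon t_i$ defines a direction tangent to $\dr K$ at $a_i$. Let $a_i^+$ and $a_i^-$ be the points of $\dr K$ reached from $a_i$ along geodesics of length $\delta$, in this direction and in the opposite one. The signs of the coefficients of $t_i$ show that $a_i^+$ is on the outer side of $G_{i+1}$ and $a_i^-$ is on the outer side of $G_{i-1}$, both at distance $\asymp\delta$ from these planes.

On each face $G_i$, glue two simplices one after the other, which replace $a_{i-1}$ by $a_{i-1}^+$ and $a_{i+1}$ by $a_{i+1}^-$. Their order is chosen below. The face is then covered by the triangle $a_{i-1}^+a_ia_{i+1}^-$. Extend $w^{G_i}$ by $0$ at the two new vertices. Extend $h$ by $0$ on the two short edges, and by the normal strain of this potential on the other new edges. Then $h$ vanishes on the covering triangle, because $w_i^{G_i}=0$. By Lemma \ref{lm:thin}, the eight new simplices have energy $O(\delta)$. The rest of the boundary consists of six strips, one along each edge $a_ia_j$ of $T_0$. We identify the corresponding plane $E$ linearly with $\R^4/\langle p_i,p_j\rangle$.

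\emph{The edges $a_ia_{i+1}$.} The rungs are $a_i^+a_{i+1}$, $a_ia_{i+1}$, $a_ia_{i+1}^-$, and $h$ vanishes on the first and on the last. In the basis $(\pt_{i+2},\pt_{i-1})$ of $E$, the simplex $T_0$ occupies the positive quadrant, while
$$t_i=(z_i,-m_i)~,\qquad-t_{i+1}=(-1,-z_{i+1})~.$$
In these coordinates, each of the two sectors adjacent to the quadrant has an angle in $(\pi/4,3\pi/4)$. The total angle is thus in $(\pi,2\pi)$, a property which does not depend on the linear coordinates. So this strip is a ribbon of size $\delta$.

\emph{The edges $a_1a_3$ and $a_2a_4$.} We treat $a_1a_3$. Its strip has four steps, and goes from $a_1^+a_3^-$ through $a_1a_3$ to $a_1^-a_3^+$. Set
$$g:=h_{13}=\alpha_1A_{13}+\beta_3A_{31}=\beta_1A_{13}+\alpha_3A_{31}~.$$
Recall that $\alpha_1,\alpha_3$ have one sign and $\beta_1,\beta_3$ the other.

If $g\alpha_1\geq0$, choose the orders of gluing on $G_2$ and $G_4$ so that the second and fourth rungs are $a_1a_3^-$ and $a_1^-a_3$. Their strains are $g-\beta_3A_{31}$ and $g-\beta_1A_{13}$, up to $O(\delta)$. If $g\alpha_1<0$, choose the other orders. These rungs are then $a_1^+a_3$ and $a_1a_3^+$, with strains $g-\alpha_1A_{13}$ and $g-\alpha_3A_{31}$, up to $O(\delta)$. In both cases the steps lie alternately near the two ends of the edge, and, up to a global sign, the strains are as in Lemma \ref{lm:peaks}.

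In the basis $(\pt_2,\pt_4)$ of $E$, the steps near $a_1$ have direction $-t_1=(-1,m_1)$, and those near $a_3$ have direction $t_3=(-m_3,1)$. The determinant of these two vectors is $m_1m_3-1$. Choose $m_1,m_3$ so that the second step points to the left of the first. The dihedral angles at the second and fourth rungs are less than $2\pi$, since these rungs belong to two simplices only. So is the angle at $a_1a_3$, which consists of the positive quadrant and two adjacent sectors ending near the directions $(1,-1)$ and $(-1,1)$. By \eqref{eq:angle}, the arguments are therefore as in Lemma \ref{lm:peaks}.

The edge $a_2a_4$ is treated in the same way. This involves only $m_2,m_4$ and the orders of gluing on $G_1$ and $G_3$, so the choices are independent. None of them depends on $\delta$.

\emph{Conclusion.} Apply Lemma \ref{lm:peaks} to the last two strips, and then Proposition \ref{pr:ribbon} to each of the at most ten ribbons. We obtain a polyhedron $P$ grown from $T_0$, with an interior strain such that
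$$\sum_Tq_T(h)=q_{T_0}(h)+O(\delta^{1/2})~.$$
This is negative for small $\delta$, and Proposition \ref{pr:sum} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
If $K$ is an ellipsoid, all inscribed simplices are coherent and Theorem \ref{tm:lambda} applies.

Otherwise let $T_0=P_0\subset P_1\subset\dots\subset P$ be the sequence given by Proposition \ref{pr:negative}. All the conditions involved are open, so we may suppose that the vertices are distinct. Let $P_{m+1}$ be the first term for which $\Lambda$ is not positive definite. If $\Lambda_{P_{m+1}}$ is degenerate, Lemma \ref{lm:kernel} finishes the proof, so we suppose that it has a negative eigenvalue. Gluing along one triangle does not change $\Lambda$. Hence $P_{m+1}$ is obtained by gluing a simplex $S=abcd$ along the two triangles at an edge $e=ab$.

Consider the strains on $P_m$ which are equal to $1$ on $e$ and to $0$ on the other boundary edges. Since $\Lambda_{P_m}$ is positive definite, their total energy has a minimum $\mu$. Suppose that $e$ is made interior by adding simplices, while no other edge becomes interior, and let $r$ be the total energy of these simplices for the strain $\mathbf 1_e$. By Proposition \ref{pr:sum}, the new matrix $\Lambda$ is positive definite if $\mu+r>0$ and degenerate if $\mu+r=0$. In particular $\mu+q_S(\mathbf 1_e)<0$.

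Let $U$ be the part of $\dr K$ inside the open dihedral angle of $S$ at $e$. It is an open disk. For $x\in U$, let $P(x)$ be obtained from $P_m$ by gluing $abcx$ and then $abxd$. It is an immersed polyhedron inscribed in $K$ and homeomorphic to a ball, and $e$ is its only new interior edge. The function
$$r(x)=q_{abcx}(\mathbf 1_e)+q_{abxd}(\mathbf 1_e)$$
is continuous on $U$.

When $x$ tends to $d$ transversally to the plane $abd$, the second term tends to $0$ by Lemma \ref{lm:thin}. So $r(x)$ tends to $q_S(\mathbf 1_e)<-\mu$. Now let $x$ tend to a point of $\dr U$ in the plane $abd$, other than $a,b,d$. The first term stays bounded, while $abxd$ flattens to a quadrilateral with four distinct vertices. Number these so that $e=(14)$. By Lemma \ref{lm:signature}, $c_{12}+c_{13}$ has a positive limit, so $r(x)\to+\infty$ by Lemma \ref{lm:formula}.

The complement in $U$ of the vertices of $P_m$ is connected, so it contains a point $x$ with $r(x)=-\mu$. Then $\Lambda_{P(x)}$ is degenerate, and by Lemma \ref{lm:kernel} the polyhedron $P(x)$ is not infinitesimally rigid.
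\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} S.~A. Ballas and A.~Casella, \emph{Gluing equations for real projective structures on 3-manifolds}, arXiv:1912.12508.

\bibitem{blaschke} W.~Blaschke, \emph{Kreis und Kugel}, Veit, Leipzig, 1916.

\bibitem{BPS} A.~I. Bobenko, U.~Pinkall and B.~Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. \textbf{19} (2015), arXiv:1005.2698.

\bibitem{cauchy} A.~L. Cauchy, \emph{Sur les polygones et poly\`edres, second m\'emoire}, J. \'Ecole Polytechnique (1813), 87--98.

\bibitem{connelly} R.~Connelly, \emph{A counterexample to the rigidity conjecture for polyhedra}, Publ. Math. IH\'ES \textbf{47} (1977), 333--338.

\bibitem{CS} R.~Connelly and J.-M. Schlenker, \emph{On the infinitesimal rigidity of weakly convex polyhedra}, European J. Combin. \textbf{31} (2010), arXiv:math/0606681.

\bibitem{dehn} M.~Dehn, \emph{\"Uber die Starrheit konvexer Polyeder}, Math. Ann. \textbf{77} (1916), 466--473.

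\bibitem{proj} I.~Izmestiev, \emph{Projective background of the infinitesimal rigidity of frameworks}, Geom. Dedicata \textbf{140} (2009), 183--203.

\bibitem{IL} I.~Izmestiev and W.~Y. Lam, \emph{Discrete Laplacians -- spherical and hyperbolic}, arXiv:2408.04877.

\bibitem{IS} I.~Izmestiev and J.-M. Schlenker, \emph{Infinitesimal rigidity of polyhedra with vertices in convex position}, Pacific J. Math. \textbf{248} (2010), arXiv:0711.1981.

\bibitem{rivin} I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem{rcnp} J.-M. Schlenker, \emph{A rigidity criterion for non-convex polyhedra}, Discrete Comput. Geom. \textbf{33} (2005), arXiv:math/0301333.

\bibitem{star} J.-M. Schlenker, \emph{On weakly convex star-shaped polyhedra}, Discrete Math. \textbf{309} (2009), arXiv:0704.2901.

\end{thebibliography}

\end{document}
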